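\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\Id}{\mathbb{I}_N}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title[Discrete reconstruction of inhomogeneities]{A short convergence proof for the discrete regularized reconstruction of inhomogeneities from scattering data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
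We give a short proof of the $\Gamma$-convergence theorem of Di Donato and Rondi for a discrete regularized formulation of the inverse acoustic medium problem. It rests on one bilinear identity for far-field patterns and one approximation lemma. In dimension $N\geq3$ we obtain the whole theorem, without its convexity assumption and with a mesh size as large as the noise level. In the plane we obtain the whole theorem when the ellipticity ratio is at most $16$. For larger ratios we need a restriction on the mesh exponent. We point out that the original argument needs a stronger one.
\end{abstract}

\maketitle

\section{Introduction}

A penetrable obstacle occupies a known bounded open set $\Omega\subset\R^N$, $N\geq2$. It is described by a pair of coefficients $q=(\sigma,\eta)$, equal to $(\Id,1)$ outside $\Omega$. A plane wave $e_d(x)=e^{\rmi kd\cdot x}$, with $k>0$ and $d\in\SSS^{N-1}$, generates the total field $u$ determined by
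\begin{equation}\label{direct}
\left\{
\begin{array}{ll}
\dive(\sigma\nabla u)+k^2\eta u=0&\text{in }\R^N\\
u=e_d+u^s&\text{in }\R^N\\
\partial_ru^s-\rmi ku^s=o(r^{(1-N)/2})&\text{as }r=|x|\to+\infty.
\end{array}
\right.
\end{equation}
What can be observed is the \emph{far-field pattern}
\[
\FF(q)(k,d,\hat x)=\lim_{r\to+\infty}r^{(N-1)/2}e^{-\rmi kr}u^s(r\hat x),\qquad \hat x\in\SSS^{N-1}.
\]
The inverse problem asks for an unknown $q_0$, given some values of $\FF(q_0)$ up to an error $\eps$; see \cite{CK} for background.

Di Donato and Rondi \cite{DR} minimize a least squares misfit, plus $\tilde a\eps^\gamma$ times a penalty $R(q)$, over piecewise linear coefficients on a mesh of size $h$. Their main result, \cite[Theorem~4.9]{DR}, concerns the choice $h=\eps^{2/\alpha}$ with $0<\alpha<1/2$. It states that the rescaled functionals are equicoercive and $\Gamma$-converge, so that their minimizers approach the solutions of the inverse problem with least penalty. When $N\geq3$, the components of $\Omega$ are assumed to be convex. This continues a line of work on the conductivity problem \cite{R08,R16,FeR}. We know of no other proof of the theorem.

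Our result is Theorem~\ref{mainthm}. If $\lambda_0<\lambda_1$ are the ellipticity bounds of $\sigma$, it compares with \cite[Theorem~4.9]{DR} as follows.
\begin{itemize}
\item For $N\geq3$ it contains the full statement. Moreover, convexity is not needed and any $h\leq\eps$ is allowed.
\item For $N=2$ it contains the statement for every $\alpha<2\sqrt{\lambda_0/\lambda_1}$, hence the full statement if $\lambda_1\leq16\lambda_0$.
\item For $N=2$ and $2\sqrt{\lambda_0/\lambda_1}\leq\alpha<1/2$ we neither prove nor disprove the full statement. The proof in \cite{DR} does not establish it either, because at one step a H\"older exponent $\beta<1/2$ is treated as $1/2$. Every mesh size justified by the estimates of \cite{DR}, with the exponent corrected, is covered here. See Example~\ref{sharp} and Remark~\ref{gap}.
\end{itemize}

The proof is shorter for two reasons. First, \cite{DR} estimates the difference of two fields. This calls for a uniform bound for the problem with general sources, drawn from \cite{FR}, and for the theorem of Meyers \cite{M}. We write the difference of two far-field patterns directly as an integral over $\Omega$, by the well-known scattering analogue of Alessandrini's identity \cite{A88}. Only a bound on the total fields is then required, and higher integrability is used only in the plane. The bound comes from the usual normalization argument, as in \cite[Proposition~3.5]{DR}, which takes a few lines when applied to the Lippmann--Schwinger equation.

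Second, \cite{DR} discretizes $BV$ coefficients by quoting \cite[Proposition~4.1]{FeR}, and Lipschitz ones by Kirszbraun's extension theorem and a compactness lemma for simplices. We keep the idea, used in \cite{R16,FeR,DR}, of smoothing at a scale larger than $h$ before interpolating. However, we smooth with the inward shifted mollifier of Ern and Guermond \cite{EG}. Nothing has to be extended, and a single pointwise estimate handles both seminorms. Our $\Gamma$-$\liminf$ argument is essentially that of \cite{DR}. No result of \cite{DR,FeR,FR} is assumed.

Section~\ref{prelsec} fixes the setting and proves the approximation lemma. Section~\ref{contsec} deals with the direct problem, and Section~\ref{mainsec} with the convergence theorem.

\section{Notation and preliminaries}\label{prelsec}

We fix $0<\lambda_0<\lambda_1$, $0<\delta_0<\delta_1$, $0<k_0<k_1$ and a polyhedral open set $\Omega\subset B_{R_0}$ with Lipschitz boundary, not necessarily connected. Here $B_r=B_r(0)$, and we write $B=B_{R_0+1}$. We also fix an interval of wavenumbers $W$ and an exponent $\theta$ such that
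\begin{equation}\label{theta}
\begin{array}{lll}
W=[k_0,k_1],&\quad 0<\theta<\sqrt{\lambda_0/\lambda_1}&\quad\text{if }N=2,\\[2pt]
W=[0,k_1],&\quad \theta=1&\quad\text{if }N\geq3.
\end{array}
\end{equation}
Constants $C$ may depend on these data and on the shape constant $s$ below.

\subsection{Coefficients and regularization}

For a scalar function $f$ let $[f]_1=|Df|(\Omega)$ be its total variation. For a vector-valued $f$ let $[f]_\infty=\|\nabla f\|_{L^\infty(\Omega)}$, the Jacobian matrix being measured in the operator norm. If $N\geq3$ we put $|\sigma|_\ast=[\sigma]_\infty$, viewing $\sigma$ as $\R^{N^2}$-valued. If $N=2$, $|\sigma|_\ast$ is the operator or Euclidean norm of the matrix $([\sigma_{ij}]_1)_{i,j}$. Either norm is a nondecreasing function of these nonnegative entries.

Let $X=L^1(B_{R_0},\R^{N\times N})\times L^1(B_{R_0})$. The class $X_{ad}\subset X$ consists of the pairs $q=(\sigma,\eta)$, equal to $(\Id,1)$ outside $\Omega$, such that
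\begin{equation}\label{bounds}
\sigma=\sigma^T,\qquad \lambda_0\Id\leq\sigma\leq\lambda_1\Id,\qquad \delta_0\leq\eta\leq\delta_1\qquad\text{a.e. in }\R^N
\end{equation}
and $R(q):=|\sigma|_\ast+[\eta]_1$ is finite. We set $R=+\infty$ on $X\setminus X_{ad}$.

Each sublevel set $\{R\leq M\}$ is compact in $X$. Indeed, it is bounded in $BV(\Omega)$, hence precompact by \cite[Theorem~3.23]{AFP}. It is closed because \eqref{bounds} passes to $L^1$ limits and both seminorms are lower semicontinuous, by weak-$\ast$ compactness of the derivatives. In particular, $R$ is lower semicontinuous.

\subsection{Finite element approximation}

For $0<h\leq1$ let $\mathcal T_h$ be any conforming triangulation of $\overline\Omega$ in which each simplex $K$ has diameter $h_K\leq h$ and contains a ball of diameter $h_K/s$, with $s$ fixed. Let $\Pi_h$ be the piecewise linear nodal interpolation. We denote by $Y^h$ the set of pairs whose restrictions to $\Omega$ are continuous and affine on each simplex.

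\begin{lem}\label{approx}
There exist $t_0>0$ and, for $0<h\leq t\leq t_0$, a linear operator $P=P_{h,t}$ from $L^1(\Omega)$ to the continuous piecewise linear functions on $\mathcal T_h$ with the following properties. Acting componentwise, $P$ preserves any closed convex constraint on the values. Moreover,
\begin{equation}\label{approxest}
\|Pf-f\|_{L^p(\Omega)}\leq Ct\,[f]_p\quad\text{and}\quad [Pf]_p\leq(1+Ct+Ch/t)\,[f]_p,
\end{equation}
both for $p=1$, $f\in BV(\Omega)$, and for $p=\infty$, $f\in W^{1,\infty}(\Omega,\R^{N^2})$.
\end{lem}

\begin{proof}
Cover $\overline\Omega$ by finitely many open sets $U_j$, each with a vector $v_j$ such that $x+t(v_j+y)\in\Omega$ for all $x\in U_j\cap\overline\Omega$, $|y|\leq1$ and small $t>0$. In the interior $v_j=0$ works. Where $\Omega$ lies below the graph of an $L$-Lipschitz function, take the downward vector of length $L+2$. Let $\chi_j\in C_0^\infty(U_j)$ be a partition of unity on $\overline\Omega$, and put $V=\sum_j\chi_jv_j$ and $\phi_t(x)=x+tV(x)$. Then, for small $t$,
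\[
\phi_t(x)+ty=x+\sum_jt\chi_j(x)(v_j+y)\in\Omega\qquad\text{for }x\in\overline\Omega,\ |y|\leq1.
\]
To see this, add the terms one at a time. All partial sums are within $Ct$ of $x$, so they lie in every $U_j$ with $\chi_j(x)\neq0$, and each nonzero step ends in $\Omega$.

Let $\xi\in C_0^\infty(B_1)$ be even and nonnegative, with integral $1$, and let $\xi_t=t^{-N}\xi(\cdot/t)$. We define
\[
f_t=(\xi_t\ast f)\circ\phi_t\in C^\infty(\overline\Omega),\qquad Pf=\Pi_hf_t.
\]
Each value of $Pf$ is an average of values of $f$ in $\Omega$, which gives the claim on constraints. For small $t$, $\phi_t$ is a diffeomorphism of $\R^N$ with $\|\nabla\phi_t-\Id\|\leq Ct$, and
\begin{equation}\label{chain}
\nabla f_t=\big((\xi_t\ast Df)\circ\phi_t\big)\nabla\phi_t.
\end{equation}
Hence $[f_t]_p\leq(1+Ct)[f]_p$, after a change of variables if $p=1$.

All the errors are controlled by
\[
A_t(x)=t^{-N}|Df|(\Omega\cap B_{ct}(x)),\qquad c=2+\max|V|.
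\]
We have $\|A_t\|_{L^p(\Omega)}\leq C[f]_p$, by Fubini's theorem if $p=1$. Differentiating in $t$,
\[
|\partial_tf_t(x)|=\Big|\sum_{i=1}^N\int\xi_t(\phi_t(x)-z)\,\frac{z_i-x_i}{t}\,dD_if(z)\Big|\leq CA_t(x).
\]
Since $f_t\to f$ at Lebesgue points as $t\to0^+$, integration gives $\|f_t-f\|_{L^p(\Omega)}\leq Ct[f]_p$.

Finally, let $x$ be interior to a simplex $K$, and let $\ell$ be the first order Taylor polynomial of $f_t$ at $x$. As $h\leq t$, differentiating \eqref{chain} gives $|D^2f_t|\leq CA_t(x)/t$ on all of $K$. Thus $|f_t-\ell|\leq Ch_K^2A_t(x)/t$ on $K$. The affine function $Pf-\ell=\Pi_h(f_t-\ell)$ obeys the same bound on $K$. Since $K$ contains a ball of diameter $h_K/s$, the gradient of this function is at most $Ch_KA_t(x)/t$. Evaluating at $x$, we get
\[
|Pf-f_t|\leq CtA_t\quad\text{and}\quad|\nabla(Pf-f_t)|\leq C(h/t)A_t\qquad\text{a.e. in }\Omega.
\]
Taking $L^p$ norms completes the proof of \eqref{approxest}.
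\end{proof}

\subsection{Interior estimates}

Let $q\in X_{ad}$ and $k\in W$, and let $u\in H^1(B)$ solve $\dive(\sigma\nabla u)+k^2\eta u=0$. With $B'=B_{R_0+1/2}$, the Caccioppoli inequality and local boundedness \cite[Theorem~8.17]{GT} give
\begin{equation}\label{interior}
\|u\|_{H^1(B')}+\|u\|_{L^\infty(B')}\leq C\|u\|_{L^2(B)}.
\end{equation}

In the plane we also use the following theorem from \cite{AIS}. Let $\mathcal S$ be the Beurling transform, $0<\kappa<1$ and $2\leq p<1+1/\kappa$. If $|\zeta|\leq\kappa$ a.e., then $I-\zeta\mathcal S$ is invertible on $L^p(\C)$, and the norm of its inverse is bounded in terms of $\kappa$ and $p$. For $p$ close to $2$ this is just a Neumann series, which suffices for everything below with some small $\theta>0$. The sharp range serves only to reach every $\theta$ in \eqref{theta}. The following consequence is standard, compare \cite{LN}.

\begin{lem}\label{higher}
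If $N=2$ and $p=2/(1-\theta)$, then $\|\nabla u\|_{L^p(\Omega)}\leq C\|u\|_{L^2(B)}$.
\end{lem}

\begin{proof}
We may take $u$ real with $\|u\|_{L^2(B)}=1$. The gradient of a Newtonian potential provides $G$ with $\dive G=k^2\eta u$ and $\|G\|_{H^1(B')}\leq C$. The field $j=(\sigma\nabla u+G)/\sqrt{\lambda_0\lambda_1}$ is divergence free, so $j=(\partial_2v,-\partial_1v)$ in $B'$ for some $v$ with mean zero. Then $f=u+\rmi v$ satisfies $\|f\|_{H^1(B')}\leq C$, $2|f_{\bar z}|=|\nabla u-j|$ and $2|f_z|=|\nabla u+j|$. By \eqref{bounds},
\[
|f_{\bar z}|\leq\kappa|f_z|+C|G|,\qquad\kappa=\frac{\sqrt{\lambda_1}-\sqrt{\lambda_0}}{\sqrt{\lambda_1}+\sqrt{\lambda_0}},
\]
and $p<1+1/\kappa$ by \eqref{theta}. Let $g=\chi f$, where $\chi\in C_0^\infty(B')$ equals $1$ on $\Omega$. We can write $g_{\bar z}=\zeta g_z+b$, with $\zeta$ and $b$ supported in $B'$, $|\zeta|\leq\kappa$ and $|b|\leq C(|G|+|f|)$. Thus $(I-\zeta\mathcal S)g_{\bar z}=b$, and $\|b\|_{L^p}\leq C$ by the Sobolev embedding. The $L^p$ solution of this equation has compact support, so it coincides with the $L^2$ solution $g_{\bar z}$. Therefore $g_{\bar z}$ and $g_z=\mathcal Sg_{\bar z}$ have $L^p$ norm at most $C$.
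\end{proof}

\subsection{The scattering problem}

Put $\nu=(N-2)/2$ and $g_a(t)=t^aH^{(1)}_a(t)$, where $H^{(1)}_a$ is the Hankel function. The outgoing fundamental solution of $-\Delta-k^2$ satisfies
\[
\Phi_k(x)=\frac{\rmi\,g_\nu(k|x|)}{4(2\pi)^\nu|x|^{N-2}},\qquad
\nabla\Phi_k(x)=-\frac{\rmi\,g_{\nu+1}(k|x|)\,x}{4(2\pi)^\nu|x|^{N}}.
\]
For $a>0$ the function $g_a$ extends continuously to $0$, while $g_0$ has a logarithmic singularity. By dominated convergence,
\begin{equation}\label{kernel}
k\mapsto\Phi_k\text{ is continuous from $W$ to }W^{1,1}_{loc}(\R^N),
\end{equation}
where $\Phi_0$, for $N\geq3$, is the Newtonian kernel.

For fixed $k$ and $u\in H^1(\Omega)$, define $T_qu\in H^{-1}(\R^N)$ by the symmetric bilinear form
\[
\langle T_qu,v\rangle=\int_\Omega k^2(\eta-1)uv-(\sigma-\Id)\nabla u\cdot\nabla v.
\]
Problem \eqref{direct} says that $u^s$ is the outgoing solution of $-(\Delta+k^2)u^s=T_qu$. It is therefore equivalent to the Lippmann--Schwinger equation
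\begin{equation}\label{LS}
u=e_d+\Phi_k\ast T_qu,\qquad u\in H^1_{loc}(\R^N).
\end{equation}
The behavior of $\Phi_k$ at infinity gives
\begin{equation}\label{ff}
\FF(q)(k,d,\hat x)=c_k\langle T_qu,e_{-\hat x}\rangle,\qquad
c_k=\frac{e^{-\rmi(N-3)\pi/4}}{4\pi}\Big(\frac k{2\pi}\Big)^{(N-3)/2}.
\end{equation}
Note that $c_k$ is continuous on $W$. For $k=0$ we take \eqref{LS} and \eqref{ff} as definitions.

Well-posedness is known. We recall the argument to show that it needs no convexity; the way of crossing $\partial\Omega$ is as in \cite{BCT}.

\begin{prop}\label{wellposed}
For $q\in X_{ad}$, $k\in W$ and $d\in\SSS^{N-1}$, equation \eqref{LS} has exactly one solution.
\end{prop}

\begin{proof}
Let $w=\Phi_k\ast T_qw$. If $k=0$, then $\dive(\sigma\nabla w)=0$ and $w$ tends to $0$ at infinity, so $w=0$ by the maximum principle. If $k>0$, then $\mathrm{Im}\int_{\partial B}\bar w\,\partial_rw=0$, and $w=0$ outside $B$ by Rellich's lemma \cite[Chapter~9]{McL}. Now, a solution in a connected open set which vanishes on a ball vanishes identically, provided that $N=2$ \cite{A12} or that $\sigma$ is locally Lipschitz \cite[Theorem~17.2.6]{H}. This gives $w=0$ for $N=2$.

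For $N\geq3$ we show that the largest open set $Z$ on which $w=0$ is closed. Only points $x\in\overline Z\cap\partial\Omega$ need attention. Near $x$, $\partial\Omega$ is a Lipschitz graph which cuts a neighborhood into two connected halves. One half meets $Z$, so $w$ vanishes on it. On this half, replace $\sigma$ by the vertical reflection of its values on the other. The equation still holds and its leading coefficient is now Lipschitz, so $x\in Z$.

Existence follows from the Fredholm alternative. On $H^1(\Omega)$, the map $u\mapsto u-\Phi_k\ast T_qu$ is a compact perturbation of $u\mapsto u-(1-\Delta)^{-1}\dive((\sigma-\Id)\nabla u)$, since their difference is bounded into $H^2(\Omega)$. The latter map is invertible by the Lax--Milgram lemma for $1-\dive(\sigma\nabla\,\cdot\,)$ on $H^1(\R^N)$.
\end{proof}

\section{Dependence of the far-field pattern on the inhomogeneity}\label{contsec}

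Let $\Sigma=W\times\SSS^{N-1}\times\SSS^{N-1}$, and let $\|\cdot\|_\infty$ be the supremum norm on this compact set. The class $X_{ad}$ carries the topology of $X$.

\begin{lem}\label{cont}
The solution $u\in L^2(B)$ of \eqref{LS} and the number $\FF(q)(k,d,\hat x)$ depend continuously on $(q,k,d,\hat x)\in X_{ad}\times\Sigma$. In particular, $\FF:X_{ad}\to C(\Sigma)$ is continuous.
\end{lem}

\begin{proof}
Let $(q_n,k_n,d_n,\hat x_n)\to(q,k,d,\hat x)$, with corresponding solutions $u_n$ and $u$. It suffices to prove convergence along a subsequence. Put
\[
\tau_n=1/\max\{1,\|u_n\|_{H^1(\Omega)}\},\qquad w_n=\tau_nu_n.
\]
We may assume that $\tau_n\to\tau$ and that $w_n\rightharpoonup w$ in $H^1(\Omega)$. The coefficients are uniformly bounded and converge in $L^1$. Hence $(\sigma_n-\Id)\nabla w_n$ and $(\eta_n-1)w_n$ converge weakly in $L^2(\Omega)$ to $(\sigma-\Id)\nabla w$ and $(\eta-1)w$.

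Convolution with a locally integrable kernel is compact from $L^2(\Omega)$ to $L^2(B)$, and its norm is at most the $L^1(B_{2R_0+1})$ norm of the kernel. So \eqref{kernel} and \eqref{LS} give
\[
w_n\to\tau e_d+\Phi_k\ast T_qw\qquad\text{strongly in }L^2(B).
\]
The limit equals $w$ in $\Omega$, so it is $\tau u$ by uniqueness. If $\tau=0$, then $\|w_n\|_{H^1(\Omega)}=1$ for large $n$, while this norm tends to $0$ by \eqref{interior}. Therefore $\tau>0$, and $u_n\to u$ strongly in $L^2(B)$ and weakly in $H^1(\Omega)$. We can now pass to the limit in \eqref{ff}.
\end{proof}

\begin{prop}\label{stab}
For $q\in X_{ad}$, the function $\FF(q)$ is real analytic in $d$ and in $\hat x$ separately. If $R(q)\leq M$ and $R(q')\leq M$, with $q'=(\sigma',\eta')$, then
\begin{equation}\label{stabest}
\|\FF(q')-\FF(q)\|_\infty\leq C_M\|\eta'-\eta\|_{L^1(\Omega)}+C_M
\begin{cases}
\|\sigma'-\sigma\|_{L^1(\Omega)}^\theta&\text{if }N=2,\\
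\|\sigma'-\sigma\|_{L^\infty(\Omega)}&\text{if }N\geq3.
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
Let $u$ be the total field for $(q',k,d)$ and $v$ the one for $(q,k,-\hat x)$. As $\Phi_k$ is even, $\langle T_{q'}u,\Phi_k\ast T_qv\rangle=\langle T_qv,\Phi_k\ast T_{q'}u\rangle$. By \eqref{LS}, this reads
\[
\langle T_{q'}u,v-e_{-\hat x}\rangle=\langle T_qv,u-e_d\rangle.
\]
Using \eqref{ff}, we obtain
\begin{multline}\label{identity}
\FF(q')(k,d,\hat x)-\FF(q)(k,-\hat x,-d)\\
=c_k\int_\Omega k^2(\eta'-\eta)uv-(\sigma'-\sigma)\nabla u\cdot\nabla v.
\end{multline}
The case $q'=q$ is the reciprocity relation $\FF(q)(k,-\hat x,-d)=\FF(q)(k,d,\hat x)$. Analyticity in $\hat x$ is clear from \eqref{ff}, and reciprocity gives it in $d$.

Reciprocity also shows that the left-hand side of \eqref{identity} is the value of $\FF(q')-\FF(q)$ at $(k,d,\hat x)$. Since $\{R\leq M\}\times\Sigma$ is compact, Lemma~\ref{cont} bounds $u$ and $v$ uniformly in $L^2(B)$. By \eqref{interior} they are bounded in $H^1(\Omega)\cap L^\infty(\Omega)$, which proves \eqref{stabest} for $N\geq3$. For $N=2$ we use Lemma~\ref{higher}, H\"older's inequality with $\theta+2/p=1$, and the bound $\|\sigma'-\sigma\|_{L^{1/\theta}}\leq C\|\sigma'-\sigma\|_{L^1}^\theta$.
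\end{proof}

\section{The convergence result}\label{mainsec}

We use the measurement model of \cite{DR}. The set of wavenumbers $I_w\subset W\setminus\{0\}$ is nonempty and is either finite or an interval. Accordingly, $\mu_w$ is its counting or Lebesgue measure. For $j\in\{in,out\}$, the set $I^0_j$ is either $\SSS^{N-1}$ or a nonempty finite subset of it. At noise level $0<\eps\leq1$ one uses a subset $I_j^\eps\subset I_j^0$, either finite or measurable, with counting or surface measure $\mu_j^\eps$ respectively. We write
\begin{gather*}
I^0=I_w\times I^0_{in}\times I^0_{out},\qquad I^\eps=I_w\times I^\eps_{in}\times I^\eps_{out},\\
\mu^\eps=\mu_w\times\mu_{in}^\eps\times\mu_{out}^\eps,\qquad D(\eps)=\mu^\eps(I^\eps).
\end{gather*}

\begin{defi}\label{adm}
The measurements are \emph{admissible}, with exponent $\gamma>0$, if the following conditions hold for $j\in\{in,out\}$.
\begin{enumerate}[(a)]
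\item The masses $\mu_j^\eps(I_j^\eps)$ are bounded below by some $m>0$.
\item $D(\eps)\eps^{2-\gamma}\to0$ as $\eps\to0^+$.
\item If $I_j^0$ is finite, then $I_j^\eps=I_j^0$, and we put $S_j=I_j^0$. Otherwise $\mu_j^\eps/\mu_j^\eps(I_j^\eps)$ converges weakly, as $\eps\to0^+$, to a measure which dominates a positive multiple of the surface measure on a nonempty open set $S_j\subset\SSS^{N-1}$.
\end{enumerate}
\end{defi}

By (a), $D(\eps)\geq D_0:=m^2\mu_w(I_w)>0$. As is tacitly done in \cite[Proposition~4.7]{DR}, we take $D$ to be bounded on each interval $[\eps_0,1]$ with $\eps_0>0$. This matters only for equicoercivity when $\eps$ stays away from $0$.

Let $q_0\in X_{ad}$ be the unknown. The data are measurable functions $\FF^\eps_{meas}$ with $|\FF^\eps_{meas}-\FF(q_0)|\leq\eps$ on $I^\eps$. Given $\tilde a>0$ and mesh sizes $h(\eps)\in(0,1]$, we set
\begin{align*}
F_\eps(q)&=\eps^{-\gamma}\|\FF(q)-\FF^\eps_{meas}\|^2_{L^2(\mu^\eps)}+\tilde aR(q)&&\text{if }q\in X_{ad}\cap Y^{h(\eps)},\\
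F_0(q)&=\tilde aR(q)&&\text{if }q\in X_{ad},\ \FF(q)=\FF(q_0)\text{ on }I^0.
\end{align*}
Both functionals are $+\infty$ elsewhere in $X$. From now on the measurements are admissible. The next two statements are the two halves of the definition of $\Gamma$-convergence.

\begin{lem}\label{liminf}
If $\eps_n\to0^+$ and $q_n\to q$ in $X$, then $F_0(q)\leq\liminf_nF_{\eps_n}(q_n)$.
\end{lem}

\begin{proof}
We may assume that the lower limit is finite and, passing to a subsequence, that it is a limit and $F_{\eps_n}(q_n)\leq M$. By lower semicontinuity, $\tilde aR(q)\leq\lim_nF_{\eps_n}(q_n)$, so $q\in X_{ad}$. It remains to show that the continuous function $g=\FF(q)-\FF(q_0)$ vanishes on $I^0$.

By (c), the probability measures $\pi_n=\mu^{\eps_n}/D(\eps_n)$ converge weakly on $\Sigma$ to a product measure $\pi$ whose support contains $I_w\times S_{in}\times S_{out}$. The triangle inequality and Lemma~\ref{cont} give
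\[
\|g\|_{L^2(\pi_n)}\leq\|\FF(q)-\FF(q_n)\|_\infty+(M\eps_n^\gamma/D_0)^{1/2}+\eps_n\to0.
\]
Thus $\int|g|^2\,d\pi=0$, and $g=0$ on $I_w\times S_{in}\times S_{out}$. By analytic continuation in each variable for which $I_j^0=\SSS^{N-1}$, we get $g=0$ on $I^0$.
\end{proof}

\begin{prop}\label{limsup}
Assume that
\begin{equation}\label{mesh}
\omega(\eps):=D(\eps)\,\eps^{-\gamma}\,h(\eps)^{2\theta}\to0\qquad\text{as }\eps\to0^+.
\end{equation}
Then every $q\in X$ is the limit of a family $q_\eps$ with $\limsup_{\eps\to0^+}F_\eps(q_\eps)\leq F_0(q)$.
\end{prop}

\begin{proof}
We may assume that $F_0(q)<+\infty$ and that $\eps$ is small. Let $h=h(\eps)$ and $t=h\,\omega(\eps)^{-1/(4\theta)}$. Then
\[
h/t\to0\qquad\text{and}\qquad D(\eps)\eps^{-\gamma}t^{2\theta}=\omega(\eps)^{1/2}\to0.
\]
In particular $t\to0$, since $D(\eps)\geq D_0$. Define $q_\eps=(P_{h,t}\sigma,P_{h,t}\eta)$ in $\Omega$ and $q_\eps=(\Id,1)$ outside. We apply Lemma~\ref{approx} to $\eta$ with $p=1$. We apply it to $\sigma$ with $p=\infty$ if $N\geq3$, and to each entry of $\sigma$ with $p=1$ if $N=2$. This shows that $q_\eps\in X_{ad}\cap Y^h$, that $q_\eps\to q$ and that $\limsup R(q_\eps)\leq R(q)$. Together with \eqref{stabest}, it also gives $\|\FF(q_\eps)-\FF(q)\|_\infty\leq C_qt^\theta$. As $\FF(q)=\FF(q_0)$ on $I^\eps$,
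\[
F_\eps(q_\eps)\leq D(\eps)\eps^{-\gamma}(C_qt^\theta+\eps)^2+\tilde aR(q_\eps).
\]
The first term tends to $0$ by (b) and the choice of $t$.
\end{proof}

\begin{theorem}\label{mainthm}
Let the measurements be admissible with exponent $\gamma$, let $\theta$ be as in \eqref{theta}, and let $h(\eps)$ satisfy \eqref{mesh}. In particular, one can take any $h(\eps)\leq\eps^{1/\theta}$. One can also take $h(\eps)=\eps^{2/\alpha}$, $0<\alpha<1/2$, if $N\geq3$, or if $N=2$ and $\alpha<2\sqrt{\lambda_0/\lambda_1}$.

Then $F_\eps$ $\Gamma$-converges to $F_0$ in $X$ as $\eps\to0^+$. The family is equicoercive: there is a compact set $\mathcal K\subset X$ with $\inf_{\mathcal K}F_\eps=\inf_XF_\eps$ for all $0<\eps\leq1$.

Furthermore, if $\lim_{\eps\to0^+}F_\eps(q_\eps)=\lim_{\eps\to0^+}\inf_XF_\eps$, then $q_\eps$ stays in a compact subset of $X$ as $\eps\to0^+$, and
\[
\lim_{\eps\to0^+}\mathrm{dist}_X(q_\eps,\argmin F_0)=0.
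\]
\end{theorem}

\begin{proof}
If $h(\eps)^\theta\leq\eps$, then \eqref{mesh} follows from (b). This covers the listed choices, with $\theta=\alpha/2$ in the last case. Lemma~\ref{liminf} and Proposition~\ref{limsup} give the $\Gamma$-convergence. The latter also gives
\begin{equation}\label{infima}
\limsup_{\eps\to0^+}\,\inf_XF_\eps\leq\inf_XF_0\leq\tilde aR(q_0)<+\infty.
\end{equation}
So $\inf_XF_\eps$ is bounded on some interval $(0,\eps_0]$. It is bounded on $[\eps_0,1]$ too, because
$F_\eps(\Id,1)\leq D(\eps)\eps^{-\gamma}(\|\FF(q_0)\|_\infty+1)^2$.
Let $M$ be a bound valid on $(0,1]$. Since $F_\eps\geq\tilde aR$, we can take $\mathcal K=\{\tilde aR\leq M+1\}$.

A family $q_\eps$ as in the statement lies in $\mathcal K$ for small $\eps$. By Lemma~\ref{liminf} and \eqref{infima}, each of its cluster points as $\eps\to0^+$ minimizes $F_0$. As $\mathcal K$ is compact, the distance from $\argmin F_0$ tends to $0$.
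\end{proof}

The restriction on $\alpha$ in the plane remains to be explained. The next example, built on the radial coefficient of Meyers \cite{M}, shows that \eqref{stabest} fails for $\theta>\sqrt{\lambda_0/\lambda_1}$.

\begin{exam}\label{sharp}
Let $N=2$, $\eta\equiv1$ and $a=\sqrt{\lambda_0/\lambda_1}$. Fix $k$ and $d$, and take polar coordinates $(r,\varphi)$ for which $\{r\leq r_0\}\subset\Omega$. For $r<r_0$ let $\sigma$ have radial eigenvalue $\lambda_1$ and angular eigenvalue $\lambda_0$, and let $\sigma=\mathbb I_2$ elsewhere. Let $\sigma_\rho$ equal $\lambda_1\mathbb I_2$ for $r<\rho$ and $\sigma$ elsewhere. Since $|\nabla\sigma|\leq C/r$ for $r<r_0$, the total variations are bounded as $\rho\to0^+$. Moreover $\|\sigma_\rho-\sigma\|_{L^1}\leq C\rho^2$.

Put $k'=k/\sqrt{\lambda_1}$. For $\rho<r<r_0$, the coefficient of $e^{\rmi\varphi}$ in the total field is a multiple of the combination of Bessel functions $J_a(k'r)+\tau J_{-a}(k'r)$. For $\sigma$, finite energy forces $\tau=0$. For $\sigma_\rho$, matching with $J_1(k'r)$ at $r=\rho$ gives
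\[
\tau=-\frac{J_a'J_1-J_aJ_1'}{J_{-a}'J_1-J_{-a}J_1'}(k'\rho)\sim c\rho^{2a}\qquad\text{as }\rho\to0^+,
\]
with $c\neq0$. For $r>r_0$ the same coefficient is a fixed multiple of $J_1(kr)+bH_1^{(1)}(kr)$. The transmission conditions at $r_0$ make $b$ a nonconstant M\"obius function of $\tau$, finite at $\tau=0$. Up to a fixed nonzero factor, $b$ is a Fourier coefficient of the far-field pattern taken about the center of the disc. Hence, for small $\rho$ and positive constants $c_1$ and $c_2$,
\[
\|\FF(\sigma_\rho,1)-\FF(\sigma,1)\|_\infty\geq c_1\rho^{2a}\geq c_2\|\sigma_\rho-\sigma\|_{L^1}^{a}.
\]
\end{exam}

\begin{rem}\label{gap}
In \cite[Lemma~4.5]{DR}, an $L^1$ error $O(h^\alpha)$ in the coefficients is converted into a far-field error $O(h^{\alpha/2})$ by means of \cite[Theorem~3.4]{DR}. That theorem, however, has exponent $1/2$ only for $\eta$. For $\sigma$ its exponent is $\beta=(Q_1-2)/(2Q_1)<1/2$, where $Q_1$ is the Meyers exponent. This is harmless for $N\geq3$, where $\sigma$ is approximated uniformly.

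For $N=2$ the argument gives only $O(h^{\alpha\beta})$, so it proves convergence under \eqref{mesh} with $\theta<\beta/2$. By Example~\ref{sharp}, every valid exponent $\beta$ is at most $\sqrt{\lambda_0/\lambda_1}$. Thus Theorem~\ref{mainthm} contains the corrected result.

The example does not disprove \cite[Theorem~4.9]{DR} for $N=2$ and $2\sqrt{\lambda_0/\lambda_1}\leq\alpha<1/2$. A recovery sequence might be designed so that cancellations occur in \eqref{identity}. We leave open whether this is always possible.
\end{rem}

\end{document}
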